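\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\grt}{\mathfrak{grt}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\Hair}{\mathsf{Hair}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[An elementary proof that $H^0(\GC_2)\cong\grt_1$]{An elementary proof of T. Willwacher's theorem on the graph complex and the Grothendieck-Teichm\"uller Lie algebra}
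\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Graph complexes, Grothendieck-Teichm\"uller Lie algebra}

\begin{abstract}
We give a short, self-contained proof of T. Willwacher's theorem that M. Kontsevich's graph complex has no cohomology in negative degrees and has the Lie algebra $\grt_1$ as its cohomology in degree zero. The deformation theory of the Gerstenhaber operad is not used. The two Lie brackets are compared by letting graph cocycles act on the Drinfeld-Kohno Lie algebra on three strands, up to inner derivations.
\end{abstract}
\maketitle

\section{Introduction}
The Grothendieck-Teichm\"uller Lie algebra $\grt_1$ of V. Drinfeld \cite{Dr} consists of the Lie series in two variables that solve three linear equations. The graph complex $\GC_2$ of M. Kontsevich \cite{K1} is a differential graded Lie algebra of connected graphs. Both definitions are elementary, and T. Willwacher found the following relation between them.

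\begin{thm}[{\cite[Theorem 1.1]{W}}]\label{thm:main}
Over any field of characteristic zero one has $H^{<0}(\GC_2)=0$, and there is an isomorphism of Lie algebras
\[
H^0(\GC_2)\cong\grt_1
\]
which takes loop order to weight.
\end{thm}

The proof in \cite{W} embeds both sides into a third Lie algebra, the homotopy derivations of the Gerstenhaber operad. It computes that Lie algebra in two ways, and it compares the brackets through D. Tamarkin's action of $\grt_1$ on parenthesized chord diagrams \cite{Ta}. The later treatment by B. Fresse, V. Turchin and T. Willwacher \cite{FTW} also rests on the homotopy theory of operads.

In this paper we prove Theorem \ref{thm:main} without the third Lie algebra. Attaching a hair to a graph cocycle gives a cocycle with one hair. Two cancellation arguments show that the lowest cohomology of the graphs with one hair is $\grt_1$, and an explicit homotopy removes the hair again. For the brackets, we observe that a graph cocycle acts on the Drinfeld-Kohno Lie algebra $\ft_3$ by a derivation, well defined up to inner ones. This action respects brackets for formal reasons, and evaluating it on two generators shows that it is the Ihara derivation of the corresponding element of $\grt_1$.

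We assume only standard homological algebra and three textbook facts on free Lie algebras. No resolution or deformation complex of an operad appears, nor does Tamarkin's action. We also need none of the reductions of the graph complex concerning vertices of low valence, tadpoles or cut vertices. The other theorems of \cite{W}, which concern the operads $e_n$, are neither used nor reproved.

\begin{rem}
The ingredients of the isomorphism of vector spaces are known, and our contribution there is to give them short and complete proofs. The recipe for the map is essentially that of \cite[section 9]{W}. Proposition \ref{prop:t} is due to P. \v Severa and T. Willwacher \cite{SW}, who also sketch a direct proof; the cancellation in it goes back to P. Lambrechts and I. Voli\'c \cite{LV}. The comparison of hairy graphs with Harrison complexes is found in \cite[sections 4 and 6]{W} and in the work of V. Turchin and G. Arone \cite{Tu,ArT}. Proposition \ref{prop:two} corresponds to a step of \cite[section 7]{W}, where a theorem of A. Alekseev and C. Torossian \cite{AT} is invoked. Proposition \ref{prop:homotopy} is an explicit form of the first case of a splitting theorem of V. Turchin and T. Willwacher \cite[Theorem 1]{TW}.
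\end{rem}

\begin{rem}
The closest earlier argument is that of F. Naef and T. Willwacher \cite{NW} for the odd graph complex. They quote the results on graphs with one hair to bound the graph cohomology from above. Their Lie algebra is two-dimensional, so that surjectivity and the bracket can be settled by computations in low loop order. In the even case a general argument is required for the bracket, and we have not found the one of section \ref{sec:action} in the literature. It is modeled on the way tangential base points are used to lift the outer Galois action on the fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$, see \cite{Ih}. Descriptions of the map in terms of special derivations are given in \cite{RW,Fe}. The vanishing statement alone also follows from results on the moduli spaces of curves \cite{CGP}.
\end{rem}

\subsection{Structure of the paper}
Sections \ref{sec:notation} and \ref{sec:graphs} fix the conventions and introduce the graphs. Section \ref{sec:t} recovers the Drinfeld-Kohno Lie algebras from graphs, and section \ref{sec:grt} recovers $\grt_1$. The hair is removed in section \ref{sec:hair} and the brackets are compared in section \ref{sec:action}. Section \ref{sec:proof} puts these results together.

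\section{Notation and Conventions}\label{sec:notation}
The ground field $\K$ has characteristic zero. Differentials raise the degree by one, commutators are graded, and $S(V)$ is the free graded commutative algebra on $V$. Our objects carry a second grading, by \emph{weight} or by loop order. Until section \ref{sec:proof} all linear combinations are finite.

We write $\Lie(x_1,\dots,x_n)$ for the free Lie algebra on generators of weight one, and use the following facts \cite{Re,We}.
\begin{enumerate}
\item[(F1)] The homology of a free Lie algebra vanishes in degrees $\geq 2$. Hence its Chevalley-Eilenberg complex is exact in weights $\geq2$.
\item[(F2)] The part of $\Lie(x_1,\dots,x_n)$ which is linear in each generator has as a basis the brackets $[x_{\sigma(1)},[\dots,[x_{\sigma(n-1)},x_n]\dots]]$, $\sigma\in S_{n-1}$. The same holds for odd generators.
\item[(F3)] An element of a free Lie algebra which commutes with a generator is a multiple of it.
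\end{enumerate}

We also use two standard lemmas on complexes.

\begin{lemma}\label{lem:cancel}
Let a complex be the direct sum of graded subspaces $A$ and $B$. If the component $A\to B$ of the differential is bijective, then the complex is acyclic.
\end{lemma}
\begin{proof}
By surjectivity every cocycle is cohomologous to one in $A$. By injectivity the latter is zero.
\end{proof}

\begin{lemma}\label{lem:resolution}
Let $0\to C\to C_1\to C_2\to\cdots$ be a finite exact sequence of complexes, with each $H(C_n)$ concentrated in degree $-1$. Then $H^k(C)$ is the cohomology of $0\to H(C_1)\to H(C_2)\to\cdots$ at the term $H(C_{k+2})$.
\end{lemma}
\begin{proof}
The complex $C$ is quasi-isomorphic to the total complex of $C_1\to C_2\to\cdots$. The spectral sequence of this double complex has only one nonzero row on its first page.
\end{proof}

\section{The graph operad and the graph complex}\label{sec:graphs}
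The objects of this section are due to M. Kontsevich \cite{K1,K2}. The derivations are those of \cite[Appendix I]{W}. We present them by treating an internal vertex as a nullary operation, in the spirit of \cite{CL}.

\subsection{Insertion of graphs}
For $n\geq0$, consider nonempty graphs without tadpoles which have \emph{external} vertices $1,\dots,n$, any number of unnumbered \emph{internal} vertices, and an ordering of the edges. Let $\cO(n)$ be spanned by their isomorphism classes, where reordering the edges multiplies a graph by the sign of the permutation. A graph with $k$ internal vertices and $E$ edges has degree $2k-E$ and weight $E-k$.

To form $X\circ_jY$, replace the external vertex $j$ of $X$ by $Y$ and sum over all ways of reattaching the loose edges to vertices of $Y$. The edges of $X$ are listed first. This makes $\cO$ a graded operad. We write $\circ$ for $\circ_1$ if $X\in\cO(1)$. Let $\bullet\in\cO(0)$ be a single internal vertex. Let $m,e\in\cO(2)$ be the graphs without internal vertices that have no edge and one edge, respectively.

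We need two kinds of derivations of the operad $\cO$. For $a\in\cO(1)$ there is the inner derivation
\[
\ad_aX=a\circ X-(-1)^{|a||X|}\sum_jX\circ_ja,
\]
and $[D,\ad_a]=\ad_{Da}$ for every derivation $D$. For $\gamma\in\cO(0)$, let $\partial_\gamma X$ be the sum of the insertions of $\gamma$ at the internal vertices of $X$, with the edges of $\gamma$ listed first. Then $\partial_\gamma$ is the unique derivation that kills the graphs without internal vertices and sends $\bullet$ to $\gamma$. Its degree is $|\gamma|-2$. By uniqueness,
\begin{equation}\label{equ:bracket}
[\partial_\gamma,\partial_\nu]=\partial_{[\gamma,\nu]},\qquad\text{where}\quad
[\gamma,\nu]:=\partial_\gamma\nu-(-1)^{|\gamma||\nu|}\partial_\nu\gamma .
\end{equation}

\subsection{The differential}
The map $h\colon\cO(0)\to\cO(1)$, $h\gamma=e\circ_2\gamma$, attaches a hair in all possible ways. Put
\[
\ell=h(\bullet),\qquad \mu=\tfrac12\,\ell\circ\bullet,\qquad \delta=\partial_\mu-\ad_\ell .
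\]
Thus $\delta$ is a derivation of degree one which preserves the weight.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item Let all internal vertices of $X$ be at least trivalent. Then $\delta X$ is the sum of all splittings of a vertex of $X$ that retain this property, with the new edge listed first. Here an internal vertex splits into two internal ones, and an external vertex into an external and an internal one. In particular $\delta m=\delta e=0$, and hence $\delta h=-h\delta$.
\item For $\gamma\in\cO(0)$ one has $\delta\gamma=[\mu,\gamma]$ and
\begin{equation}\label{equ:key}
[\delta,\partial_\gamma]=\partial_{\delta\gamma}+\ad_{h\gamma}.
\end{equation}
\item $\delta^2=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By definition $\delta X$ is the sum of all splittings, minus $\ell\circ X$. The latter term cancels the splittings that create a univalent internal vertex. A splitting that creates a bivalent internal vertex subdivides an edge. Each edge is subdivided once from either end, and the two results differ by a transposition of edges.

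(2) Use \eqref{equ:bracket} together with $\partial_\gamma\mu=(-1)^{|\gamma|}\ell\circ\gamma$ and $\partial_\gamma\ell=(-1)^{|\gamma|}h\gamma$.

(3) By \eqref{equ:key}, $2\delta^2=\partial_{\delta\mu}+\ad_{h\mu-\delta\ell}$. Now $\delta\mu$ is a multiple of the path with two edges, which is zero by its odd symmetry. Also $\delta(\bullet)=-\mu$, so that $\delta\ell=h\mu$.
\end{proof}

Let $\GC\subset\cO(0)$ be spanned by the connected graphs whose vertices are at least trivalent, regraded so that $\gamma$ has the degree of $\partial_\gamma$. With $\delta$ and the bracket \eqref{equ:bracket} it is a dg Lie algebra, graded by loop order. If $\gamma$ has loop order $w$, then $h\gamma$ has weight $w$ and $\partial_\gamma$ raises the weight by $w$. Every connected graph of loop order $w$ satisfies
\begin{equation}\label{equ:euler}
\sum_v(\val(v)-2)=2w-2,
\end{equation}
so only loop orders $w\geq2$ occur in $\GC$. The graph complex $\GC_2$ is the completion of $\GC$ by loop order. To obtain the conventions of \cite{W}, sum over all numberings of the vertices and change the sign of both the bracket and the differential. These signs do not affect Theorem \ref{thm:main}.

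\subsection{Internally connected graphs}
For $n\geq1$ let $\Graphs(n)\subset\cO(n)$ be the subcomplex spanned by the graphs in which every internal vertex is at least trivalent and is joined by a path to an external vertex. Such a graph is \emph{internally connected} if removing its external vertices, but not the open edges at them, leaves a nonempty connected space. These graphs span a subcomplex $\sI(n)$. Gluing along the external vertices defines a product $XY$, whose unit $1$ is the graph without edges, and
\[
\Graphs(n)=S(\sI(n)).
\]
Suppose that a graph in $\sI(n)$ has weight $w$ and $k$ internal vertices, and that the valences of its external vertices add up to $l$. Trivalence gives
\begin{equation}\label{equ:bound}
k+l\leq2w .
\end{equation}
Since $l\geq1$, and $l\geq3$ if $k=1$, the single edges $e_{ij}$ between external vertices have weight one and all other graphs in $\sI(n)$ have weight $\geq2$.

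Recall that the \emph{coderivations} of the symmetric coalgebra $S(\sI(n))$ are the operators
\begin{equation}\label{equ:coder}
K(X_1\cdots X_k)=\sum_{J\subset\{1,\dots,k\}}\pm\,\bar K\Big(\prod_{j\in J}X_j\Big)\prod_{j\notin J}X_j,
\qquad X_j\in\sI(n),
\end{equation}
where $\bar K\colon S(\sI(n))\to\sI(n)$ is linear and the signs are the Koszul signs. We allow $J=\emptyset$, so that the multiplication $M_U$ by an element $U\in\sI(n)$ is a coderivation. Coderivations are closed under commutators. One always has $K(1)\in\sI(n)$. If $K(1)=0$, then $K$ preserves $\sI(n)$, and for $X,Y\in\sI(n)$
\begin{equation}\label{equ:leibniz}
K(XY)\equiv (KX)Y+(-1)^{|K||X|}X(KY)\mod\sI(n).
\end{equation}

\begin{lemma}\label{lem:coder}
The operators $\delta$, $\partial_\gamma$ for $\gamma\in\GC$, and $\ad_a$ for $a\in\sI(1)$ are coderivations of $\Graphs(n)$.
\end{lemma}
\begin{proof}
Let $X=X_1\cdots X_k$. Splitting an internal vertex or inserting $\gamma$ there changes one factor and keeps it internally connected. Splitting an external vertex, or forming a term of $a\circ X$ or $X\circ_ja$, adds one connected set of internal vertices. Let $J$ index the factors that become joined to this set by an edge. They merge with it into one internally connected graph, and the other factors are untouched. Sorting the terms by $J$ gives \eqref{equ:coder}.
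\end{proof}

\section{The cohomology of internally connected graphs}\label{sec:t}
For cocycles $X,Y\in\sI(n)$ of degree $-1$ put
\[
[X,Y]=\delta(XY).
\]
This is antisymmetric, and it is a cocycle in $\sI(n)$ by \eqref{equ:leibniz}. Modulo $\sI(n)$ one has $\delta(VY)\equiv(\delta V)Y$ for $V\in\sI(n)$, and $\delta(XYZ)\equiv[X,Y]Z+[Y,Z]X+[Z,X]Y$ for a third such cocycle $Z$. Applying $\delta$ to these congruences shows that the bracket descends to $H^{-1}(\sI(n))$ and satisfies the Jacobi identity there.

The Drinfeld-Kohno Lie algebra $\ft_n$ has generators $t_{ij}=t_{ji}$ of weight one, for $1\leq i\neq j\leq n$. Its relations are $[t_{ij},t_{kl}]=0$ and $[t_{ik}+t_{jk},t_{ij}]=0$, for distinct indices. The graphs $e_{12}e_{34}$ and $(e_{13}+e_{23})e_{12}=e\circ_1e$ are closed. Hence $t_{ij}\mapsto e_{ij}$ defines a map of Lie algebras $\ft_n\to H^{-1}(\sI(n))$.

\begin{prop}[\cite{SW}]\label{prop:t}
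The cohomology of $\sI(n)$ is concentrated in degree $-1$, and the map $\ft_n\to H^{-1}(\sI(n))$ is an isomorphism. The elements $t_{1n},\dots,t_{n-1,n}$ freely generate a Lie subalgebra.
\end{prop}
\begin{proof}
As a complex, $\sI(n)=\sI(n-1)\oplus\sF$, where $\sF$ is spanned by the graphs in which the vertex $n$ is not isolated, and $\sI(0):=0$. Let $\ff=\Lie(x_1,\dots,x_{n-1})$, and let $\phi\colon\ff\to H(\sF)$ be the map of Lie algebras sending $x_i$ to $e_{in}$. We show by induction on the weight $w$ that $\phi$ is bijective. This is clear for $w=1$, so let $w\geq2$. A subscript $w$ denotes the part of weight $w$.

First, the subcomplex $S(\sF)_w\subset\Graphs(n)$ is acyclic. Write it as $A\oplus B$, where the vertex $n$ has valence $\geq2$ in $A$ and valence one in $B$. The component $A\to B$ of $\delta$ moves all edges at $n$ to the new internal vertex. It is inverted by contracting the edge at $n$, whose other end is internal because $w\geq2$. So Lemma \ref{lem:cancel} applies, and the connecting map
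\[
H(S(\sF)_w/\sF_w)\to H(\sF_w)
\]
is an isomorphism.

Next, filter $S(\sF)_w/\sF_w$ by the number of factors. Every factor has weight $<w$. By induction, the first page of the spectral sequence is the truncated Chevalley-Eilenberg complex
\[
\cdots\to(\Lambda^3\ff)_w\to(\Lambda^2\ff)_w\to0 .
\]
By (F1) its homology sits in the last term, and the bracket identifies it with $\ff_w$. Thus $H(S(\sF)_w/\sF_w)\cong\ff_w$, where $[u,v]$ is represented by the product of representatives of $\phi(u)$ and $\phi(v)$. The connecting map sends this product to $[\phi(u),\phi(v)]=\phi([u,v])$. Hence $\phi$ is bijective in weight $w$.

Finally consider $\ft_{n-1}\oplus\ff\to\ft_n\to H(\sI(n))$, where $x_i\mapsto t_{in}$. The first map is onto, since the relations make the image of $\ff$ an ideal. The composition is bijective by induction on $n$. So both maps are bijective.
\end{proof}

In weights $\geq2$, therefore, $\sI(1)$ and $\sI(2)$ are acyclic, and $\ft_3$ agrees with the free Lie algebra on any two of its three generators.

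\begin{rem}\label{rem:cofaces}
Renumbering the external vertices, adding an isolated one, and the doubling $X\mapsto X\circ_im$ all preserve $\delta$, the product and internal connectedness. They therefore induce Lie algebra maps between the $\ft_n$, which can be read off on generators. For example, doubling the vertex $1$ sends $t_{12}$ to $t_{13}+t_{23}$.
\end{rem}

\section{The Grothendieck-Teichm\"uller Lie algebra and graphs with hairs}\label{sec:grt}
\subsection{The definition}
The Lie algebra $\grt_1$ consists of the Lie series $\psi(x,y)$ such that
\begin{gather}
\psi(x,y)+\psi(y,x)=0,\qquad \psi(x,y)+\psi(y,-x-y)+\psi(-x-y,x)=0,\label{equ:hex}\\
\psi(t_{12},t_{23}+t_{24})+\psi(t_{13}+t_{23},t_{34})
=\psi(t_{23},t_{34})+\psi(t_{12}+t_{13},t_{24}+t_{34})+\psi(t_{12},t_{23}).\label{equ:pent}
\end{gather}
It is the product of its homogeneous parts. The part of weight one is zero, because for $\psi=\alpha x+\beta y$ equation \eqref{equ:pent} reads $\alpha t_{12}+\beta t_{34}=0$. Let $\theta_\psi$ be the derivation with $\theta_\psi x=0$ and $\theta_\psi y=[y,\psi]$. The bracket of $\grt_1$ is the Ihara bracket
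\[
\{\psi,\psi'\}=\theta_\psi\psi'-\theta_{\psi'}\psi+[\psi,\psi'].
\]
Evaluating on $x$ and $y$ gives $[\theta_\psi,\theta_{\psi'}]=\theta_{\{\psi,\psi'\}}$.

\subsection{An acyclic complex of Lie words}
Let $Q$ be a nonempty finite set. Take an odd letter $\xi_S$ for each nonempty $S\subset Q$. On the free associative algebra in these letters consider the differential
\[
d\xi_S=-\sum_{S=S'\sqcup S''}\xi_{S'}\xi_{S''}=-\frac12\sum_{S=S'\sqcup S''}[\xi_{S'},\xi_{S''}],
\]
with $S'$ and $S''$ nonempty. Let $W(Q)$ be the subcomplex spanned by the words $\xi_{S_1}\cdots\xi_{S_n}$ with $Q=S_1\sqcup\dots\sqcup S_n$. Let $L(Q)\subset W(Q)$ be the subcomplex of Lie elements. Its part of length $n$ is the image of the element $\lambda_n\in\K[S_n]$ defined by
\[
\lambda_n(\xi_{S_1}\cdots\xi_{S_n})=[\xi_{S_1},[\dots,[\xi_{S_{n-1}},\xi_{S_n}]\dots]],
\]
where the symmetric group permutes the positions without signs. In particular
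\[
\lambda_1=1,\qquad\lambda_2=1+(12),\qquad\lambda_3=(1-(13))(1+(23)).
\]
The next lemma is the classical computation of the Harrison homology of a polynomial algebra.

\begin{lemma}\label{lem:harrison}
The complex $L(Q)$ is acyclic if $|Q|\geq2$, and one-dimensional if $|Q|=1$.
\end{lemma}
\begin{proof}
Let $|Q|\geq2$ and fix $q\in Q$. By (F2), the brackets displayed above with $q\in S_n$ form a basis. Let $B$ be spanned by those with $S_n=\{q\}$, and $A$ by the others. Differentiating one of the first $n-1$ letters gives basis elements with the same last letter. So the component $A\to B$ of $d$ replaces $\xi_{S_n}$ by $\pm[\xi_{S_n\setminus\{q\}},\xi_{\{q\}}]$. This is bijective, and Lemma \ref{lem:cancel} applies.
\end{proof}

\subsection{Graphs with one hair}
For the rest of section \ref{sec:grt} we work in a fixed weight $w\geq2$. Let
\[
\Hair(n)\subset\sN(n)\subset\sI(n)
\]
be the subcomplexes in which every external vertex has valence exactly one and at least one, respectively. By \eqref{equ:bound}, $\sN(n)=0$ for $n>2w$. The differential preserves the set of isolated vertices, so $\sI(n)$ is the direct sum of $\sN(n)$ and of copies of the $\sN(k)$ with $k<n$. By Proposition \ref{prop:t}, $H(\sN(n))$ is a subspace of $\ft_n$, placed in degree $-1$. It is zero for $n\leq2$, and it is the whole weight $w$ part of $\ft_3$ for $n=3$.

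Define $d\colon\sN(n)\to\sN(n+1)$ by
\begin{equation}\label{equ:d}
dX=m\circ_2X+\sum_{i=1}^n(-1)^iX\circ_im+(-1)^{n+1}m\circ_1X .
\end{equation}
The terms with an isolated vertex cancel in pairs, and $d$ commutes with $\delta$.

\begin{prop}\label{prop:one}
One has $H^{\leq0}(\Hair(1))=0$, and $H^1(\Hair(1))$ is isomorphic to the weight $w$ part of $\grt_1$. The image $\psi$ of a cocycle $z$ is obtained by choosing any $a\in\sI(1)$ and any symmetric $T\in\sN(2)$ with
\begin{equation}\label{equ:zigzag}
\delta a=z,\qquad\delta T=da .
\end{equation}
Then $-dT$ represents $\psi(t_{12},t_{23})\in\ft_3$.
\end{prop}
\begin{proof}
Deleting the external vertices of a graph in $\sN(n)$ leaves its \emph{core} $C$, a connected graph with a nonempty set $Q$ of dangling edges. Record the graph by the word $\xi_{S_1}\cdots\xi_{S_n}$, where $S_i\subset Q$ is the set of edges at the vertex $i$. The graphs with core $C$ then span the coinvariants $(W(Q)\otimes\mathrm{sgn})_{\Aut C}$, where $\mathrm{sgn}$ is the sign of the action on all edges of $C$. Under this identification \eqref{equ:d} is the differential of $W(Q)$. Taking coinvariants is exact, and the cores with $|Q|=1$ contribute $\Hair(1)$. So Lemma \ref{lem:harrison} gives an exact sequence of complexes
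\[
0\to\Hair(1)\to\lambda_1\sN(1)\xrightarrow{d}\lambda_2\sN(2)\xrightarrow{d}\lambda_3\sN(3)\xrightarrow{d}\cdots .
\]
Since $\K[S_n]$ is semisimple, $H(\lambda_n\sN(n))=\lambda_nH(\sN(n))$. Lemma \ref{lem:resolution} now shows that $H^{\leq0}(\Hair(1))=0$ and that, in weight $w$,
\[
H^1(\Hair(1))\cong\ker(d\colon\lambda_3\ft_3\to\ft_4).
\]

In any $S_3$-module, the image of $\lambda_3$ is the common kernel of $1+(13)$ and $1+(123)+(132)$. Indeed, both are zero in the trivial and in the sign representation, and both are the $(-1)$-eigenline of $(13)$ in the two-dimensional irreducible one. Write an element of $\ft_3$ of weight $w$ as $\psi(t_{12},t_{23})$. As $t_{12}+t_{13}+t_{23}$ is central, it lies in this common kernel exactly if \eqref{equ:hex} holds. By Remark \ref{rem:cofaces}, it is killed by $d$ exactly if \eqref{equ:pent} holds.

Finally, $a$ and $T$ exist because $\sN(1)=\sI(1)$ and $\lambda_2\sN(2)$ are acyclic. Take $\delta+(-1)^kd$ as the total differential on graphs of degree $k$. The total coboundary of $a-T$ is $z+dT$, so $z$ corresponds to $-dT$.
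\end{proof}

\subsection{Graphs with two hairs}
\begin{prop}\label{prop:two}
One has $H^0(\Hair(2))=0$.
\end{prop}
\begin{proof}
We resolve both hairs as above. Put
\[
C_n=\bigoplus_{\substack{p,q\geq1\\p+q=n+1}}(\lambda_p\otimes\lambda_q)\,\sN(p+q).
\]
Map $C_n$ to $C_{n+1}$ by $d'+(-1)^pd''$, where $d'$ and $d''$ apply \eqref{equ:d} to the first $p$ and to the last $q$ external vertices. The contribution of a core is now obtained from $\bigoplus L(Q')\otimes L(Q'')$, summed over the decompositions $Q=Q'\sqcup Q''$ into nonempty sets. By Lemma \ref{lem:harrison} only $|Q'|=|Q''|=1$ gives cohomology, so $0\to\Hair(2)\to C_1\to C_2\to\cdots$ is exact.

By Lemma \ref{lem:resolution}, a class in $H^0(\Hair(2))$ is given by a pair $f,g\in\ft_3$, belonging to $(p,q)=(2,1)$ and $(1,2)$, which satisfies in particular $d'f=0$ and $d''g=0$. We show that $f=0$; the argument for $g$ is its mirror image. Write $f=\varphi(t_{13},t_{23})$. This element is symmetric in the indices $1,2$, and $t_{14},t_{24},t_{34}$ are free. So the Lie polynomial $\varphi$ satisfies the identities
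\[
\varphi(u,v)=\varphi(v,u),\qquad \varphi(u,v)+\varphi(u+v,r)=\varphi(v,r)+\varphi(u,v+r).
\]
They say that the operation $(u,s)*(v,t)=(u+v,s+t+\varphi(u,v))$ on $\Lie(x,y)^2$ is commutative and associative. Hence $(P*P)*(R*R)=(P*R)*(P*R)$ for $P=(x,0)$ and $R=(y,0)$. As $\varphi(u,u)=0$, this reads $\varphi(2x,2y)=2\varphi(x,y)$. Thus $2^w\varphi=2\varphi$, and $\varphi=0$.
\end{proof}

\section{The map between \texorpdfstring{$\GC$}{GC} and graphs with one hair}\label{sec:hair}
In this section $\Hair(n)$ denotes the sum over all weights $\geq2$. Consider
\[
\GC\xrightarrow{\ h\ }\Hair(1)\xrightarrow{\ h'\ }\Hair(2),\qquad
h'z=e\circ_1z+e\circ_2z-(-1)^{|z|}z\circ e .
\]
Both maps anticommute with $\delta$, because $\delta e=0$. Write $\eta^i_vY$ for the graph obtained from $Y$ by joining a new external vertex $i$ to the vertex $v$, with the new edge listed first. For $z=\eta^1_v\Gamma$, the terms of $h'z$ that contain $e_{12}$ cancel, and so do the two terms with both hairs at $v$. There remains
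\begin{equation}\label{equ:hprime}
h'z=\sum_{u\neq v}\big(\eta^2_u\eta^1_v-\eta^2_v\eta^1_u\big)\Gamma,
\end{equation}
summed over vertices $u$ of $\Gamma$. This does lie in $\Hair(2)$.

In the other direction define $\pi\colon\Hair(1)\to\GC$ and $\pi\colon\Hair(2)\to\Hair(1)$ by removing the last hair:
\[
\pi(\eta^n_vY)=(\val_Y(v)-2)\,Y,\qquad n=1,2 .
\]
The coefficient is zero if the removal leaves a bivalent vertex.

\begin{prop}\label{prop:homotopy}
The maps $\pi$ anticommute with $\delta$. One has $\pi h=2w-2$ on the loop order $w$ part of $\GC$, and $h\pi+\pi h'=2w-2$ on the weight $w$ part of $\Hair(1)$.
\end{prop}
\begin{proof}
To compare $\pi\delta(\eta_v^nY)$ with $\delta\pi(\eta_v^nY)$, only the splittings of $v$ need attention. Divide the $k$ edges of $Y$ at $v$ into two groups of sizes $k_1,k_2\geq2$. The hair may go with either group, and the two coefficients add up to $(k_1-1)+(k_2-1)=k-2$, as required. In the remaining splittings the hair goes with a single edge, and these are killed by $\pi$. The sign comes from moving the hair past the new edge.

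The formula for $\pi h$ is \eqref{equ:euler}. For $z=\eta^1_v\Gamma$ put $\kappa(u)=\val_\Gamma(u)-2$. Then \eqref{equ:hprime} and \eqref{equ:euler} give
\[
\pi h'z=\sum_u\big(\kappa(u)\,\eta^1_v\Gamma-\kappa(v)\,\eta^1_u\Gamma\big)=(2w-2)z-h\pi z,
\]
where we have included the summand $u=v$, which is zero.
\end{proof}

\section{The action of graph cocycles on \texorpdfstring{$\ft_3$}{t3}}\label{sec:action}
Let $\gamma\in\GC$ be a cocycle of degree zero and loop order $w$. Then $h\gamma\in\Hair(1)$ is a cocycle of degree one and weight $w$. Let $\psi=\psi_\gamma\in\grt_1$ be its image under Proposition \ref{prop:one}, and choose $a$ and $T$ as in \eqref{equ:zigzag} with $z=h\gamma$. Put
\[
D=\partial_\gamma-\ad_a .
\]
This is a degree zero derivation of $\cO$. It commutes with $\delta$ by \eqref{equ:key}, and it is a coderivation of each $\Graphs(n)$ by Lemma \ref{lem:coder}.

The operator $D$ need not preserve $\sI(3)$, since it need not kill $1\in\Graphs(3)$. However, $Dm=da=\delta T$, and $1=m\circ_1m=m\circ_2m$. So we obtain two primitives of $D(1)$:
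\[
D(1)=\delta U_i,\qquad U_i=T\circ_im+m\circ_iT\in\sI(3),\qquad i=1,2 .
\]
Their difference $U_1-U_2=-dT$ represents $\psi(t_{12},t_{23})$. The coderivations
\[
D_i=D-[\delta,M_{U_i}]
\]
of $\Graphs(3)$ commute with $\delta$ and kill $1$. They therefore act on $H(\sI(3))=\ft_3$. Applying $\delta$ to \eqref{equ:leibniz} shows that they act by Lie algebra derivations. From now on we write $x=t_{12}$ and $y=t_{23}$.

\begin{lemma}\label{lem:ihara}
The operator $D_1$ acts on $\Lie(x,y)\subset\ft_3$ as $\theta_\psi$.
\end{lemma}
\begin{proof}
The classes $x$ and $y$ are represented by $m\circ_1e$ and $m\circ_2e$. Directly from the definitions,
\[
(T\circ_im)(m\circ_ie)=T\circ_ie,\qquad (m\circ_iT)(m\circ_ie)=m\circ_i(Te).
\]
Hence
\[
D_i(m\circ_ie)=(\delta T)\circ_ie+m\circ_iDe-\delta\big(T\circ_ie+m\circ_i(Te)\big)
=m\circ_i\big(De-\delta(Te)\big).
\]
Now $De-\delta(Te)$ is the image of $e$ under the coderivation $D-[\delta,M_T]$ of $\Graphs(2)$, which commutes with $\delta$ and kills the unit $m$. So it is a cocycle in $\sI(2)$ of weight $w+1$, and therefore exact in $\sI(2)$. This shows that $D_1x=0$ and $D_2y=0$. Finally, $D_1-D_2=-[\delta,M_{U_1-U_2}]$ acts on $\ft_3$ as $-[\psi,\,\cdot\,]$, by the definition of the bracket. Thus $D_1y=[y,\psi]$.
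\end{proof}

\begin{prop}\label{prop:bracket}
Let $\gamma,\gamma'\in\GC$ be cocycles of degree zero and of loop orders $w,w'$. Then $\psi_{[\gamma,\gamma']}=\{\psi_\gamma,\psi_{\gamma'}\}$.
\end{prop}
\begin{proof}
We mark the objects attached to $\gamma'$ by a prime, and those attached to $\gamma''=[\gamma,\gamma']$ by two primes. By \eqref{equ:bracket}, $[D,D']=\partial_{\gamma''}-\ad_{a''}$ with
\[
a''=Da'-\partial_{\gamma'}a=\partial_\gamma a'-\partial_{\gamma'}a-a\circ a'+a'\circ a .
\]
The only terms on the right that are not internally connected are $-aa'$ and $a'a$. They cancel, so $a''\in\sI(1)$. Moreover, by \eqref{equ:key},
\[
\delta a''=Dh\gamma'-\partial_{\gamma'}h\gamma-\ad_{h\gamma'}a
=h\gamma''-\ad_a(h\gamma')-\ad_{h\gamma'}a=h\gamma''.
\]
So $a''$ is an admissible choice for $\gamma''$, and with this choice $D''=[D,D']$.

Since $D$ and $D_1'$ commute with $\delta$, it follows that
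\[
[D_1,D_1']-D_1''=[\delta,K],\qquad K=M_{U_1''}-[D,M_{U_1'}]-[M_{U_1},D_1'] .
\]
Here $K$ is a coderivation of degree $-1$. Evaluating on $1$ shows that $c=K(1)\in\sI(3)$ is a cocycle. The coderivation $K-M_c$ kills $1$ and so preserves $\sI(3)$. Hence $[\delta,K]$ acts on $\ft_3$ in the same way as $[\delta,M_c]$, that is, by the bracket with the class $\bar c$ of $c$. This class has weight $w+w'\geq2$, so it lies in $\Lie(x,y)$. By Lemma \ref{lem:ihara},
\[
\theta_{\{\psi,\psi'\}}-\theta_{\psi''}=[\bar c,\,\cdot\,]\quad\text{on }\Lie(x,y).
\]
Evaluating on $x$ gives $[\bar c,x]=0$, so $\bar c=0$ by (F3). Evaluating on $y$ then gives $[y,\{\psi,\psi'\}-\psi'']=0$, so $\psi''=\{\psi,\psi'\}$, again by (F3).
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}
Fix a loop order $w\geq2$. By Proposition \ref{prop:homotopy}, the map
\[
h\colon H^k(\GC)\to H^{k+1}(\Hair(1))
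\]
is injective. For $k<0$ its target is zero by Proposition \ref{prop:one}, so $H^{<0}(\GC)=0$.

For $k=0$ the map is also surjective. Indeed, if $z\in\Hair(1)$ is a cocycle of degree one, then $h'z$ is a cocycle of degree zero, which is exact by Proposition \ref{prop:two}. So $(2w-2)z$ is cohomologous to $h\pi z$ by Proposition \ref{prop:homotopy}. Together with Proposition \ref{prop:one}, this shows that $\gamma\mapsto\psi_\gamma$ is a bijection from the loop order $w$ part of $H^0(\GC)$ to the weight $w$ part of $\grt_1$.

Both sides vanish for $w\leq1$, and the map respects the brackets by Proposition \ref{prop:bracket}. Cohomology commutes with direct products, so taking the product over all $w$ proves the theorem.\hfill\qed

\end{document}
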